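\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\advance\hoffset-20mm \advance\textwidth40mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\newcommand{\GG}{{\mathbb G}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fz}{{\mathfrak z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PSO}{PSO}

\begin{document}

\title[Additive actions on flag varieties]
{A dimension count for additive actions on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arzhantsev's classification of the flag varieties $G/P$ on which the group $\GG_a^n$ acts with an open orbit. The point is that, for $G$ simple, a commutative subgroup of $G$ with an open orbit on $G/P\ne\mathrm{pt}$ has dimension at most that of the center of the unipotent radical of $P$. This follows at once from the invariance of the Killing form, with no use of roots or gradings.
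\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field of characteristic zero. Let $P$ be a parabolic subgroup of a connected semisimple group $G$ of adjoint type. We write $P_u$ and $P_u^-$ for the unipotent radicals of $P$ and of an opposite parabolic subgroup. These two groups are isomorphic, and $P_u^-$ acts simply transitively on an open subset of the flag variety $G/P$. In particular, $\dim G/P=\dim P_u$.

An \emph{additive action} on a complete $n$-dimensional variety $X$ is a regular action of the vector group $\GG_a^n$ with a dense open orbit. When such an action exists, $X$ is called an \emph{equivariant compactification} of $\GG_a^n$. The theory of these varieties goes back to B.~Hassett and Yu.~Tschinkel~\cite{HT} and is surveyed in~\cite{AZ}. The flag varieties among them were determined by I.~Arzhantsev~\cite{Ar}, and the purpose of this note is to simplify the proof of his theorem.

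As in~\cite{Ar}, we take for granted two classical facts on the identity component $\Aut^0$ of the automorphism group. First, for complete varieties $X_1,\ldots,X_k$ the natural map
\begin{equation}\label{prod}
\Aut^0(X_1)\times\dots\times\Aut^0(X_k)\ \longrightarrow\ \Aut^0(X_1\times\dots\times X_k)
\end{equation}
is an isomorphism, see \cite[Section~7.2]{Br}. Second, if $G$ is simple and $P\ne G$, then $\Aut^0(G/P)=G$ unless $(G,P)$ is one of the \emph{exceptional pairs}
$$
(\PSp(2r),P_1),\qquad (\SO(2r+1),P_r),\qquad (G_2,P_1),
$$
see \cite{De} and \cite[Section~15.4]{On}. Here $r\ge2$, and $P_j$ is the maximal parabolic subgroup attached to the $j$th simple root in Bourbaki's numbering. In these three cases $\widetilde G=\Aut^0(G/P)$ is larger than $G$, and $G/P=\widetilde G/Q$, where $(\widetilde G,Q)$ is, respectively,
\begin{equation}\label{cover}
(\PSL(2r),P_1),\qquad (\PSO(2r+2),P_{r+1}),\qquad (\SO(7),P_1).
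\end{equation}

\begin{theorem}[{\cite[Theorem~1]{Ar}}]\label{main}
Let $G=G^{(1)}\times\dots\times G^{(k)}$ be a connected semisimple group of adjoint type with simple factors $G^{(i)}$, and let $P\subseteq G$ be a parabolic subgroup. Put $P^{(i)}=P\cap G^{(i)}$ and $n=\dim G/P$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $G/P$ is an equivariant compactification of $\GG_a^n$;
\item[(b)] for each $i$, the group $P^{(i)}_u$ is commutative or the pair $(G^{(i)},P^{(i)})$ is exceptional.
\end{enumerate}
\end{theorem}

To make (b) explicit, recall from \cite[Section~2]{RRS} that the proper parabolic subgroups of a simple group with commutative unipotent radical are, up to conjugation, all $P_j$ in type $A_r$; $P_1$ in type $B_r$; $P_r$ in type $C_r$; $P_1,P_{r-1},P_r$ in type $D_r$; $P_1,P_6$ in type $E_6$; and $P_7$ in type $E_7$. We shall not use this list.

The substance of the theorem is the implication (a)$\Rightarrow$(b). The proof in~\cite{Ar}, reproduced in~\cite{AZ}, grades the Lie algebra of $\Aut^0(G/P)$ by means of its root system, presents the Lie algebra of $\GG_a^n$ as a graph over the negative part, lifts two non-commuting root vectors to this graph, and examines the term of lowest degree in their bracket. C.~Ding, B.~Fu and Z.~Luo \cite[Lemma~2.1]{DFL} extend this computation to non-commutative groups in the language of associated graded algebras. We replace all these steps by one dimension inequality, which shows that the center of $P_u$ is too large to be a proper subgroup.

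The device behind this inequality is not new: a matrix coefficient that vanishes on a dense double coset vanishes identically. It is the classical argument for multiplicity one in the theory of spherical subgroups, see E.~Vinberg and B.~Kimel'fel'd~\cite{VK}; related multiplicity bounds may be found in~\cite{KS}. Our contribution is to apply it to the adjoint representation, in which a commutative subgroup fixes its whole Lie algebra pointwise. The easy implication (b)$\Rightarrow$(a) and the use of~\eqref{prod} follow~\cite{Ar}.

\section{Proof of Theorem~\ref{main}}

We have $G/P=X_1\times\dots\times X_k$ with $X_i=G^{(i)}/P^{(i)}$. If $P^{(i)}=G^{(i)}$, then $X_i$ is a point and $P_u^{(i)}$ is trivial. Such factors affect neither (a) nor (b), and we discard them.

Assume (b). It is enough to find an additive action on each $X_i$. If $P_u^{(i)}$ is commutative, the opposite unipotent radical provides one. If the pair is exceptional, the same applies to the presentation $X_i=\widetilde G/Q$ from~\eqref{cover}. Indeed, in the three cases $Q$ is the stabilizer of a line, a maximal isotropic subspace, or an isotropic line $L$ in the standard module $V$, and $Q_u$ is the vector group $\Hom(V/L,L)$, $\Lambda^2L$, or $\Hom(L^\perp/L,L)$, respectively.

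Now assume (a). By~\eqref{prod}, the group $\GG_a^n$ acts on each $X_i$ so that the projection $G/P\to X_i$ is equivariant. Hence it has a dense orbit on $X_i$. Fix an index $i$ for which the pair is not exceptional, and omit it from the notation. Thus $G=\Aut^0(G/P)$ is simple, and the image of $\GG_a^n$ in $G$ is a closed commutative subgroup $H$ with a dense orbit on $G/P$. Replacing $H$ by a conjugate, we may suppose that $HP$ is dense in $G$. We have to show that $P_u$ coincides with its center $Z$.

Let $\fg$, $\fh$, $\fz$ be the Lie algebras of $G$, $H$, $Z$. Denote the adjoint action by a dot and the Killing form of $\fg$ by $\kappa$. The subspace $\fz$ is nonzero, because $P_u$ is a nontrivial connected nilpotent group, and it is $P$-stable, because $P_u$ is normal in $P$. Suppose that $x\in\fh$ is orthogonal to $\fz$. Since $H$ is commutative, it fixes $x$, and so
\begin{equation}\label{key}
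\kappa(x,\,hp\cdot z)\ =\ \kappa(h^{-1}\cdot x,\,p\cdot z)\ =\ \kappa(x,\,p\cdot z)\ =\ 0
\end{equation}
for all $h\in H$, $p\in P$, $z\in\fz$. As $HP$ is dense, $x$ is orthogonal to $G\cdot\fz$. This set spans the irreducible $G$-module $\fg$, and $\kappa$ is non-degenerate, whence $x=0$. Therefore $\kappa$ embeds $\fh$ into $\fz^*$, and
$$
\dim Z\ \ge\ \dim H\ \ge\ \dim G/P\ =\ \dim P_u .
$$
The group $P_u$ is connected, so $Z=P_u$. This proves Theorem~\ref{main}. \qed

\section{Concluding remarks}

Identity~\eqref{key} needs only that $x$ is fixed by $H$ and that $\fz$ is stable under $P$. So the same lines prove a more general statement. Let $H$ and $K$ be any closed subgroups of a simple group $G$ such that $HK$ is dense in $G$, and let $\fg^H$ be the space of $H$-fixed vectors in $\fg$. Then
\begin{equation}\label{gen}
\dim\fg^H\ \le\ \dim W\quad\text{for every nonzero $K$-stable subspace } W\subseteq\fg .
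\end{equation}
Taking for $K$ a proper parabolic subgroup $P$ and $W=\fz$, we see that the centralizer of any closed subgroup with an open orbit on $G/P$ has dimension at most that of the center of $P_u$. The subgroup $P_u^-$ attains this bound.

One may also keep $H$ commutative and let $K$ be an arbitrary proper closed subgroup, with Lie algebra $\fk$. Then $\dim\fg^H\ge\dim H\ge\dim G/K=\dim\fk^\perp$, and by~\eqref{gen} the $K$-module $\fk^\perp\cong(\fg/\fk)^*$ has no proper nonzero submodules. Thus a commutative subgroup of a simple group $G$ can have an open orbit on $G/K$ only if the isotropy representation of $K$ is irreducible.

\end{document}
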